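\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Fpbar}{\overline{\mathbb{F}}_p}
\newcommand{\Qpbar}{\overline{\mathbb{Q}}_p}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\gS}{\mathfrak{S}}
\newcommand{\gM}{\mathfrak{M}}
\newcommand{\gU}{\mathfrak{U}}
\newcommand{\rhobar}{\overline{\rho}}
\newcommand{\chibar}{\overline{\chi}}
\newcommand{\epsbar}{\overline{\epsilon}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Art}{Art}
\DeclareMathOperator{\Fil}{Fil}

\newtheorem{ithm}{Theorem}
\renewcommand{\theithm}{\Alph{ithm}}
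\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title[Optimal weight bounds for crystalline lifts]{Optimal weight bounds for crystalline lifts and torsion crystalline representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be a finite extension of $\Qp$. For every $d$ we find the least $r$ such that all $d$-dimensional mod $p$ representations of $G_K$ have crystalline lifts with Hodge--Tate weights in $[0,r]$. We also find the exact level of the Kummer tower down to which equivariance descends for maps of mod $p$ torsion crystalline representations. For arbitrary torsion we answer a question of Ozeki in the negative, while showing that a level independent of the exponent does exist. The proofs combine lifts of extension classes with a $q$-binomial expansion of the Galois action on a Breuil--Kisin module.
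\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Crystalline lifts of mod $p$ representations are basic to the formulation of Serre weight conjectures in arbitrary dimension. After partial results such as those of \cite{GHLS}, their existence was proved in general by Emerton and Gee \cite{EG}. Let $K/\Qp$ be a finite extension with ramification index $e$. It follows from \cite{EG} that any $\rhobar:G_K\to\GL_d(\Fpbar)$ has a crystalline lift whose Hodge type lifts a Serre weight, and hence one with Hodge--Tate weights in $[0,dp-1]$.

One would like to know how large the weights really need to be. A semisimple representation always has a lift with weights in $[0,p-1]$, so constraints on inertial weights, such as those recently obtained in \cite{BGK}, do not decide this; the issue is one of extension classes. Ozeki \cite[\S5]{Oz2} studied the problem for particular representations, mostly of dimension two. We find the optimal bound for all $p$, $K$ and $d$ (see Theorem \ref{thm:A}). Put $\eta=1$ if $K/\Qp$ is totally ramified, and $\eta=0$ otherwise.

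\begin{ithm}\label{A}
Every continuous representation $G_K\to\GL_d(\Fpbar)$ has a crystalline lift with Hodge--Tate weights in $[0,r]$ if and only if
\[
r\ \ge\ d-1+\frac{d(p-1)-\eta}{e}.
\]
When this holds, the lift may be chosen to have regular weights. When it fails, there is a representation of dimension $d$ that is not even a subquotient of a lattice in a crystalline representation, of any dimension, with weights in $[0,r]$.
\end{ithm}

Thus $dp-1$ is the correct bound for unramified $K\ne\Qp$, while the correct bound is $d$ once $e\ge d(p-1)$ and $d\ge2$.

The obstruction behind Theorem \ref{A} comes from the Kummer tower. Let $G_s$ be the absolute Galois group of $K(\pi^{1/p^s})$, for a uniformiser $\pi$, and let $G_\infty=\bigcap_s G_s$. Kisin \cite{Kis} showed that a $G_\infty$-equivariant map of crystalline representations is $G_K$-equivariant. For torsion crystalline representations with weights in $[0,r]$, Ozeki proved the same statement when $e(r-1)<p-1$, extending work of Breuil and others \cite[Corollary 1.3]{Oz2}. He had suggested in \cite[\S1]{Oz1} that this condition is necessary and sufficient, and he proved necessity when one of $e$, $p-1$ divides the other \cite[Theorem 1.6]{Oz2}. For general $r$, odd $p$, and representations killed by $p^n$, he obtained $G_s$-equivariance for
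\begin{equation}\label{eq:ozeki}
s>n-1+\log_p\bigl(r-(p-1)/e\bigr),
\end{equation}
improving a bound of Caruso and Liu \cite{CL}; see \cite[Theorem 1.4]{Oz2}. We obtain the exact condition when $n=1$ (see Theorem \ref{thm:B}).

\begin{ithm}\label{B}
Every $G_\infty$-equivariant homomorphism between torsion crystalline representations with weights in $[0,r]$ that are killed by $p$ is $G_s$-equivariant if and only if $er<p^s(e+p-1)$. In particular, the condition $e(r-1)<p-1$ in Ozeki's full faithfulness theorem is necessary for every $K$.
\end{ithm}

Ozeki asked whether the term $n-1$ can be deleted from \eqref{eq:ozeki} \cite[Question 1.5]{Oz2}. The dependence on $n$ can indeed be removed, but the level cannot then be logarithmic in $r$ (see Theorem \ref{thm:C}).

\begin{ithm}\label{C}
For each $r\ge1$ there is a least integer $s(r)\ge 0$ such that every $G_\infty$-equivariant homomorphism between torsion crystalline representations with weights in $[0,r]$ is $G_{s(r)}$-equivariant. It satisfies
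\[
\Bigl\lfloor\frac{r-1}{p-1}\Bigr\rfloor\ \le\ s(r)\ \le\ (4r+1)\lceil\log_p(4er)\rceil+1 .
\]
Ozeki's question has a negative answer for every $K$, already for $r=3p-2$.
\end{ithm}

To produce lifts, we first treat successive non-split extensions of characters. We lift one extension class at a time, adjusting the new character by an unramified twist as in \cite[Lemma 6.1.6]{BLGG} and \cite[Proposition 5.2.9]{GLS12}, and we spread the weights evenly over the embeddings of $K$. The geometry of the Emerton--Gee stack then gives lifts of the same weights for all representations.

To see that nothing better is possible, we study the action of $G_K$ on the Breuil--Kisin module $\gM$ of a crystalline lattice. By \cite[\S5]{GLS14}, the operator $g-1$ on $\gM$ is divisible by a certain element $w\in A_{\mathrm{inf}}$, and this is the input to Ozeki's work. We show that it is the first of a sequence of divisibilities. The element $g(x)$, viewed as a function of the Kummer cocycle, has a $q$-binomial expansion whose $m$-th coefficient is divisible by $w^m$. Modulo $p$, each step in a chain of tr\`es ramifi\'ee extensions generated by a $G_\infty$-fixed vector therefore costs $(e+p-1)/e$ in weight. This is exactly what our lifts use.

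Two questions are left open. We do not compute the least possible $r$ for each individual $\rhobar$, and the two bounds in Theorem \ref{C} differ by a logarithmic factor for fixed $K$.

Section \ref{sec:defs} contains the definitions and the results that we quote. The lifts are constructed in Section \ref{sec:lifts}. We prove the $q$-binomial expansion in Section \ref{sec:action} and apply it to the Kummer tower in Section \ref{sec:kummer}. The three theorems are assembled in Section \ref{sec:main}.

\subsection{Notation}
The prime $p$ is arbitrary, $\N=\{0,1,2,\dots\}$, and all representations are continuous. Write $k$ for the residue field of $K$, and $I_K\supset P_K$ for the inertia and wild inertia subgroups of $G_K$. Let $\Art_K$ be the reciprocity map. The cyclotomic character is $\epsilon$, its reduction is $\epsbar$, and its Hodge--Tate weight is $1$. A \emph{Hodge type} is a multiset of weights for each embedding $K\hookrightarrow\Qpbar$; it is \emph{regular} if none of these multisets has a repeated element.

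Fix a uniformiser $\pi=\pi_0$ and elements $\pi_s$ with $\pi_{s+1}^p=\pi_s$, as well as a compatible system of primitive roots of unity $\zeta_{p^s}$. Put $G_s=G_{K(\pi_s)}$ and $G_\infty=\bigcap_sG_s$. The Kummer cocycle $c:G_K\to\Zp$ is defined by $g(\pi_s)=\zeta_{p^s}^{c(g)}\pi_s$, so that $c(gh)=c(g)+\epsilon(g)c(h)$. Since $K(\pi_s)/K$ is totally ramified of degree $p^s$, we have $G_K=P_KG_\infty$, and $c$ identifies $G_K/G_s$ with $\Z/p^s$ and $G_K/G_\infty$ with $\Zp$. In particular $c:P_K\to\Zp$ is an open surjection.

Let $C^\flat$ be the tilt of the completed algebraic closure of $K$, let $R$ be its ring of integers, and put $A=W(R)=A_{\mathrm{inf}}$. We use the following elements of $A$, and denote their images in $R$ by the same letters:
\[
u=[(\pi_s)_s],\quad q=[(\zeta_{p^s})_s],\quad \mu=q-1,\quad \nu=\varphi^{-1}(\mu),\quad \xi=\mu/\nu,\quad w=u\nu .
\]
Thus $g(u)=q^{c(g)}u$. Let $\gS=W(k)[[u]]\subset A$, and let $E\in\gS$ be the Eisenstein polynomial of $\pi$, so that $EA=\xi A$. Normalise the valuation $v$ of $C^\flat$ by $v(u)=1$. Then
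\begin{equation}\label{eq:vals}
v(\nu)=\frac e{p-1},\qquad v(w)=\frac{e+p-1}{p-1}\ \le\ \frac{ep}{p-1}=v(\mu).
\end{equation}
Unadorned tensor products are over $\Zp$, except in the case of twists by characters. If $T$ is a finite-dimensional $\Fp$-vector space and $x\in T\otimes C^\flat$, then $v(x)$ is the least valuation of a coordinate of $x$ with respect to a basis of $T$.

\section{Torsion crystalline representations: definitions}\label{sec:defs}

\subsection{Galois representations}
We first introduce the classes of representations with which we work.

\begin{defn}
A representation of $G_K$ on a finite $\Zp$-module is \emph{torsion crystalline with weights in $[a,b]$} if it is a quotient of a $G_K$-stable lattice in a crystalline $\Qp$-representation with Hodge--Tate weights in $[a,b]$.
\end{defn}

This class is closed under subquotients and finite direct sums. We apply the same term to a representation over $\Fpbar$ if one, equivalently every, descent of it to a finite field has this property. This is so if it has a crystalline lift with weights in $[a,b]$.

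\begin{defn}
A representation $\rhobar:G_K\to\GL_d(\Fpbar)$ is \emph{maximally non-split} if it has a $G_K$-stable flag $0=\Fil_0\subset\dots\subset\Fil_d=\rhobar$ whose graded pieces $\chibar_i=\Fil_i/\Fil_{i-1}$ are characters, and each $\Fil_{i+1}/\Fil_{i-1}$ is a non-split extension.
\end{defn}

The next statement collects what we need from \cite[\S4.8, \S5.5 and Theorem 6.5.1]{EG}. The description of the points in (2) holds because the crystalline lifting rings are versal rings of $\cX_d^{\mathrm{crys},\lambda}$.

\begin{thm}[Emerton--Gee]\label{thm:EG}
There is a formal algebraic stack $\cX_d$, with underlying reduced stack $\cX_{d,\mathrm{red}}$ of finite type over $\Fp$, whose $\Fpbar$-points are the representations $G_K\to\GL_d(\Fpbar)$. It has the following properties.
\begin{enumerate}
\item The maximally non-split representations are dense in $(\cX_{d,\mathrm{red}})_{\Fpbar}$.
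\item For each Hodge type $\lambda$ there is, after a finite extension of scalars, a closed substack $\cX_d^{\mathrm{crys},\lambda}$ whose $\Fpbar$-points are the representations having a crystalline lift of Hodge type $\lambda$.
\end{enumerate}
\end{thm}

As a finite union of closed subsets is closed, we deduce the following.

\begin{cor}\label{cor:dense}
Let $\Sigma$ be a finite set of Hodge types. If all maximally non-split representations of dimension $d$ have crystalline lifts with Hodge type in $\Sigma$, then so do all representations $G_K\to\GL_d(\Fpbar)$.\qed
\end{cor}

The extremal examples for Theorems \ref{A} and \ref{B} are quotients of the completed permutation module $\Fp[[G_K/G_\infty]]$.

\begin{defn}
For $m\ge0$, let $J_m=\Fp[X]/X^{m+1}$, with $G_K$ acting by
\[
(gF)(X)=(1+X)^{c(g)}F\bigl((1+X)^{\epsilon(g)}-1\bigr).
\]
\end{defn}

\begin{lem}\label{lem:J}
The representation $J_m\otimes\Fpbar$ is maximally non-split, with graded pieces $\epsbar^m,\dots,\epsbar,1$. The vector $1\in J_m$ is fixed by $G_\infty$, and it is fixed by $G_s$ if and only if $p^s>m$.
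\end{lem}

\begin{proof}
Modulo $X^{i+2}$ we have
\[
g(X^i)=\epsbar(g)^i\Bigl(X^i+\bigl(c(g)+i\,\tfrac{\epsilon(g)-1}{2}\bigr)X^{i+1}\Bigr).
\]
The cocycle $(\epsilon-1)/2$ represents the class of $-1$ in $H^1(G_K,\epsbar)=K^\times/K^{\times p}$. So the successive extension classes are those of $\pm\pi$, and are non-zero. The remaining claims follow from $g(1)=(1+X)^{c(g)}$.
\end{proof}

\subsection{Breuil--Kisin modules}
Let $\cO_\cE\subset W(C^\flat)$ be the $p$-adic completion of $\gS[1/u]$. The group $G_\infty$ is the absolute Galois group of $k((u))\subset C^\flat$. A representation $T$ of $G_\infty$ on a finitely generated $\Zp$-module has an \'etale $\varphi$-module
\[
M(T)=(T\otimes\widehat{\cO_\cE^{\mathrm{ur}}})^{G_\infty}\subset T\otimes W(C^\flat).
\]
The functor $M$ is exact, and $M(T)\otimes_{\cO_\cE}W(C^\flat)=T\otimes W(C^\flat)$; see \cite{Fon}. For an $\gS$-submodule $\gM\subset M(T)$, we write $\gM_A$ for its $A$-span in $T\otimes W(C^\flat)$.

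\begin{defn}
Suppose that $T$ is free over $\Lambda=\Zp$ or $\Lambda=\Fp$. A \emph{model of $T$ of type $[a,b]$} is the $\gS$-span of a basis of $M(T)$ over $\cO_\cE\otimes\Lambda$ in which the matrix $P$ of $\varphi$ is such that $E^bP$ and $E^{-a}P^{-1}$ have entries in $\gS\otimes\Lambda$.
\end{defn}

Suppose that $\Lambda=\Fp$, that $\gM$ is a model of $T$, and that $U\subset T$ is $G_\infty$-stable. Then $\gM\cap M(U)$ and the image of $\gM$ in $M(T/U)$ are models of the same type. Indeed $\gM\cap M(U)$ is a direct summand of the $k[[u]]$-module $\gM$, so we may take $P$ to be block triangular.

The following lemma is standard; compare \cite[Lemma 4.26]{BMS}.

\begin{lem}\label{lem:sandwich}
A model $\gM$ of type $[a,b]$ satisfies
\[
\nu^{-a}(T\otimes A)\subset\gM_A\subset\nu^{-b}(T\otimes A).
\]
\end{lem}

\begin{proof}
Let $Y$ be the matrix expressing a basis of $\gM$ in a basis of $T$, so that $\varphi(Y)=YP$. As $\varphi(\nu)=\xi\nu$, we have
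\[
\varphi(\nu^bY)=(\nu^bY)(\xi^bP),\qquad \varphi(\nu^{-a}Y^{-1})=(\xi^{-a}P^{-1})(\nu^{-a}Y^{-1}).
\]
Thus the entries of $\nu^bY$ span a finitely generated $\varphi$-stable $A$-module, as do those of $\nu^{-a}Y^{-1}$. An element of $W_n(C^\flat)$ whose Frobenius iterates are bounded has all its Witt coordinates in $R$. So both matrices have entries in $A\otimes\Lambda$.
\end{proof}

We regard $(\gS,E)\to(A,\xi)$ as a morphism of bounded prisms over $\cO_K$ in the sense of \cite{BS22}. The group $G_K$ acts on $(A,\xi)$ by automorphisms over $\cO_K$. We use the following result from \cite[Theorem 1.2 and \S7]{BS23}; the relation between the type and the weights goes back to \cite{Kis}.

\begin{thm}[Kisin, Bhatt--Scholze]\label{thm:BS}
Let $L$ be a $G_K$-stable lattice in a crystalline $\Qp$-representation with weights in $[a,b]$. There is an $F$-crystal of vector bundles $\cV$ on the absolute prismatic site of $\cO_K$, together with a $(\varphi,G_K)$-equivariant isomorphism
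\[
\cV(A)\otimes_AW(C^\flat)\cong L\otimes W(C^\flat).
\]
The module $\gM(L):=\cV(\gS)$ is a model of $L$ of type $[a,b]$, and $\gM(L)_A=\cV(A)$.
\end{thm}

\section{Constructing lifts}\label{sec:lifts}

\subsection{Extension classes}
The weights of our lifts will be such that crystallinity is automatic.

\begin{lem}\label{lem:auto}
Let $V$ be a crystalline representation with all weights at least $1$, which does not have $\epsilon$ as a quotient. Then all extensions of the trivial representation by $V$ are crystalline.
\end{lem}

\begin{proof}
By \cite[Proposition 1.24]{Nek}, $\dim H^1_f(G_K,V)=\dim V^{G_K}+[K:\Qp]\dim V$. Local duality gives $H^2(G_K,V)=0$, so the Euler characteristic formula gives the same dimension for $H^1(G_K,V)$.
\end{proof}

It remains to lift extension classes to characteristic zero. For the class of an extension of $1$ by $\epsbar$, the use of an unramified twist appears in \cite[Lemma 6.1.6]{BLGG} and \cite[Proposition 5.2.9]{GLS12}; see \cite{GHLS} and \cite[\S5.5]{EG} for versions in higher dimension. We prove a form that puts no condition on the weights or on the class.

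\begin{lem}\label{lem:twist}
Let $\cO$ be the ring of integers of a finite extension of $\Qp$, with uniformiser $\varpi$ and residue field $\F$. Let $V$ be a representation of $G_K$ on a finite free $\cO$-module, whose reduction satisfies $\dim_\F H^2(G_K,\overline V)\le1$. Given $\overline x\in H^1(G_K,\overline V)$, there is, after enlarging $\cO$, an unramified character $\psi$ with trivial reduction such that $\overline x$ lifts to $H^1(G_K,V\otimes\psi)$.
\end{lem}

\begin{proof}
Let $\Psi:G_K\to\cO[[z]]^\times$ be the unramified character taking Frobenius to $1+z$. The complex $R\Gamma(G_K,V\otimes_\cO\cO[[z]](\Psi))$ is perfect, and its formation commutes with base change \cite[Proposition 1.6.5]{FK}. Represent it by a complex of finite free modules $C^0\to C^1\xrightarrow{\partial}C^2$ whose differentials vanish modulo $(\varpi,z)$. Then $C^i/(\varpi,z)=H^i(G_K,\overline V)$. We need a point $z=z_0$ of the open unit disc at which $\overline x$ lifts to the kernel of $\partial$. This is trivial if $C^2=0$, so assume $C^2=\cO[[z]]$.

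By local duality, the cokernel of $\partial$ modulo $\varpi$ is the module of coinvariants of $\overline V(-1)\otimes_\F\F[[z]](\Psi)$. Some power of a Frobenius lift acts trivially on $\overline V(-1)$, so this cokernel is killed by $(1+z)^N-1$ for some $N\ge1$. Hence $\partial\not\equiv0\pmod\varpi$. We can therefore choose a basis $(e_i)$ of $C^1$ such that the series $f_i=\partial e_i$ satisfy
\[
f_1\equiv z^j,\qquad f_i\equiv0\quad(i>1)\pmod\varpi
\]
for some $j\ge1$. Lift $\overline x$ to $\sum x_ie_i$ with $x_i\in\cO$.

If $x_1$ is a unit, Weierstrass preparation gives a zero $z_0$ of $\sum x_if_i$ in the open unit disc. Otherwise choose $z_0$ with $|\varpi|<|z_0|^j<1$. Then $|f_i(z_0)|<|f_1(z_0)|$ for $i>1$. Replacing $x_1$ by $-\sum_{i>1}x_if_i(z_0)/f_1(z_0)$ does not change its reduction, and gives a vector in the kernel.
\end{proof}

\subsection{The choice of weights}
For each $\sigma:k\hookrightarrow\Fpbar$, label the embeddings $K\hookrightarrow\Qpbar$ above $\sigma$ by pairs $(\sigma,j)$ with $0\le j<e$. For any integers $n_{\sigma,j}$ there is a crystalline character with these weights. Its reduction restricts on $I_K$ to $\prod_\sigma\omega_\sigma^{\sum_jn_{\sigma,j}}$, where the $\omega_\sigma$ are the fundamental characters, and by an unramified twist we can arrange that its reduction is any given character with this restriction. In particular $\epsbar|_{I_K}=\prod_\sigma\omega_\sigma^e$.

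\begin{prop}\label{prop:lift}
A maximally non-split $\rhobar$ of dimension $d$ has a crystalline lift with regular weights in $[0,\,d-1+\lceil(d(p-1)-\eta)/e\rceil]$. If $\chibar_d=1$, it has one with regular weights in $[0,\,\lceil(d-1)(e+p-1)/e\rceil]$.
\end{prop}

\begin{proof}
Choose integers $0\le a_{i,\sigma}\le p-1$ with
\[
\chibar_d|_{I_K}=\prod_\sigma\omega_\sigma^{a_{d,\sigma}},\qquad
(\chibar_i\chibar_{i+1}^{-1}\epsbar^{-1})|_{I_K}=\prod_\sigma\omega_\sigma^{a_{i,\sigma}}\quad(i<d).
\]
The trivial character has two such expansions. We use the one with all digits $0$ if $i=d$, and the one with all digits $p-1$ if $i<d$. Put $t_{i,\sigma}=\sum_{l\ge i}a_{l,\sigma}$ and
\[
n_{i,\sigma,j}=d-i+\Bigl\lfloor\frac{t_{i,\sigma}+j}{e}\Bigr\rfloor .
\]
Then $\sum_jn_{i,\sigma,j}=e(d-i)+t_{i,\sigma}$, so $\chibar_i$ has a crystalline lift $\chi_i$ with weights $n_{i,\sigma,j}$. These weights lie between $0$ and $d-1+\lceil t_{1,\sigma}/e\rceil$. We always have $t_{1,\sigma}\le d(p-1)-\eta$, and $t_{1,\sigma}\le(d-1)(p-1)$ if $\chibar_d=1$. So the weights are in the required ranges. For $i<d$ the differences $n_{i,\sigma,j}-n_{i+1,\sigma,j}$ are all at least $1$. One of them is at least $2$, because some $a_{i,\sigma}$ is non-zero.

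We now construct by induction a crystalline lift $\rho_i$ of $\Fil_i$ which is a successive extension of unramified twists of $\chi_1,\dots,\chi_i$. Any map from $\Fil_i$ to a character kills $\Fil_{i-1}$. Otherwise, if $l<i$ were minimal such that it is non-zero on $\Fil_l$, it would split $\Fil_{l+1}/\Fil_{l-1}$. By local duality, Lemma \ref{lem:twist} therefore applies to $V=\rho_i\otimes\chi_{i+1}^{-1}$ and the class of $\Fil_{i+1}$. It yields a lift $\rho_{i+1}$ of $\Fil_{i+1}$ which is an extension of $\chi_{i+1}\psi^{-1}$ by $\rho_i$. Each constituent of $V\otimes\psi$ has all weights at least $1$ and some weight at least $2$, so $\rho_{i+1}$ is crystalline by Lemma \ref{lem:auto}.
\end{proof}

\subsection{The Kummer class modulo $p^n$}
Let $T_n$ be the extension of $\Z/p^n$ by $\Z/p^n(1)$ with cocycle $c$; it is the $p^n$-torsion of the Tate curve with parameter $\pi$. It contains a vector lifting $1$ whose stabiliser is $G_n$.

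\begin{prop}\label{prop:tate}
The representation $T_n$ is torsion crystalline with weights in $[0,1+n(p-1)]$.
\end{prop}

\begin{proof}
Let $\psi:G_K\to1+p\Zp$ be the unramified twist of $\epsilon^{p-1}$ with $\psi(\Art_K(\pi))=1$, and let $\Gamma$ be its image. Let $G_K$ act on $\Zp[[\Gamma]]$ by multiplication through $\psi$. By Shapiro's lemma and Kummer theory, $H^1(G_K,\Zp[[\Gamma]](1))$ is the inverse limit under norms of the $p$-completions of $F^\times$, where $F$ runs over the finite layers of the extension cut out by $\psi$. By local class field theory $\pi$ is a norm from each $F$. By compactness, the class of $c$ therefore lifts along the augmentation to $H^1(G_K,\Zp[[\Gamma]](1))$.

Let $B$ be the image of the homomorphism $\Zp[[\Gamma]]\to\Zp^n$ given on $\gamma\in\Gamma$ by $\gamma\mapsto(\gamma,\gamma^2,\dots,\gamma^n)$. Since
\[
\sum_{j=1}^n(-1)^{j-1}\binom nj\gamma^j=1-(1-\gamma)^n\equiv1\pmod{p^n},
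\]
the augmentation $\Zp[[\Gamma]]\to\Z/p^n$ factors through $B$. So the class of $c$ modulo $p^n$ lifts to $H^1(G_K,B(1))$, and $T_n$ is a quotient of an extension $L$ of $\Zp$ by $B(1)$. Now $B(1)[1/p]$ is a sum of crystalline characters $\psi^j\epsilon$ with $1\le j\le n$, whose weights $1+j(p-1)$ are at least $2$. Hence $L[1/p]$ is crystalline by Lemma \ref{lem:auto}.
\end{proof}

\section{The Galois action on Breuil--Kisin modules}\label{sec:action}

\subsection{A prism of functions}
We construct a prism that interpolates the Galois conjugates of the embedding $\gS\to A$. It takes the place of the self-product of $\gS$, which is used to describe the Galois action in \cite{DL}. The basis below is the $q$-Mahler basis of \cite{Con}, and the construction is akin to the $q$-divided power envelopes of \cite[\S16]{BS22}.

Let $\cF$ be the ring of all functions $\N\to A$, with $\varphi$ acting on values. Let $S$ be the shift operator $(SF)(a)=F(a+1)$, and put
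\[
\nabla_m=\prod_{i=0}^{m-1}(S-q^i),\qquad b_m(a)=\binom am_q=\prod_{i=0}^{m-1}\frac{q^{a-i}-1}{q^{i+1}-1}\in\Z[q].
\]
With $b_{-1}=0$, Pascal's rule reads $Sb_m=q^mb_m+b_{m-1}$. It implies that $\nabla_{m+1}b_m=0$. Also $b_m(a)=0$ for $a<m$ and $b_m(m)=1$. Hence $(\nabla_lb_m)(0)$ is $1$ for $l=m$ and $0$ otherwise, and each $F\in\cF$ has a unique, pointwise finite, expansion
\[
F=\sum_{m\ge0}(\nabla_mF)(0)\,b_m .
\]

\begin{lem}\label{lem:delta}
The module $D_0=\bigoplus_{m\ge0}Aw^mb_m$ is a $\varphi$-stable subring of $\cF$, and $\varphi(F)\equiv F^p\pmod{pD_0}$ for $F\in D_0$.
\end{lem}

\begin{proof}
Let $\cP_m=\ker\nabla_{m+1}$, which is the $A$-span of $b_0,\dots,b_m$. It consists of the elements of $\cF$ that are linear combinations, over the fraction field of $A$, of the functions $a\mapsto q^{ia}$ with $0\le i\le m$. Hence $\cP_m\cP_l\subset\cP_{m+l}$ and $\varphi(\cP_m)\subset\cP_{pm}$. The first inclusion shows that $D_0=\sum_mw^m\cP_m$ is a ring.

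By the second, $\varphi(b_m)=\sum_{l\le pm}\lambda_lb_l$ with $\lambda_l=(\nabla_l\varphi(b_m))(0)$. We have
\[
(S-q^i)\varphi(b_j)=(q^{pj}-q^i)\varphi(b_j)+\varphi(b_{j-1}).
\]
So each factor of $\nabla_l$ either lowers the index $j$ by one or contributes a multiple of $\mu$. As $\varphi(b_j)(0)=0$ for $j>0$, we find that $\lambda_l=0$ for $l<m$, and that $\lambda_l\in\mu^{l-m}A$ for $l\ge m$. Since $\varphi(w)=u^p\mu$, it follows that
\[
\varphi(w)^m\lambda_l\in u^{pm}\mu^lA\subset w^lA\qquad(m\le l\le pm).
\]
Thus $\varphi(w^mb_m)\in D_0$.

Finally $\varphi(F)-F^p\in D_0\cap p\cF$. If $\sum\alpha_mw^mb_m\in p\cF$, then $\alpha_mw^m\in pA$ for each $m$. As $w$ is non-zero in the domain $R$, this forces $\alpha_m\in pA$. So $D_0\cap p\cF=pD_0$.
\end{proof}

Thus $D_0$ is a $\delta$-algebra over $A$ which is free as an $A$-module. Its $(p,\xi)$-adic completion $D$ is a $(p,\xi)$-completely flat $\delta$-algebra over $A$, so $(D,\xi)$ is a bounded prism over $(A,\xi)$, and hence over $\cO_K$ \cite[Lemmas 2.17 and 3.7]{BS22}. Its elements are the sums $\sum\alpha_mw^mb_m$ with $\alpha_m\to0$ in $A$. For each $a\in\N$, evaluation at $a$ is an $A$-linear morphism of prisms $\mathrm{ev}_a:D\to A$.

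\subsection{The expansion}
We now apply the crystal property to $D$.

\begin{thm}\label{thm:expansion}
Let $L$ be a $G_K$-stable lattice in a crystalline $\Qp$-representation, and let $x\in\gM(L)$. There are $x_m\in\gM(L)_A$, with $x_0=x$, such that
\[
g(x)=\sum_{m\ge0}\binom{c(g)}{m}_qw^mx_m
\]
for all $g\in G_K$ with $c(g)\in\N$.
\end{thm}

\begin{proof}
The function $z:a\mapsto q^au$ equals $u+\xi\cdot wb_1$. So it lies in $D$ and is congruent to $u$ modulo $\xi D$. It is topologically nilpotent and satisfies $\varphi(z)=z^p$. Hence $u\mapsto z$ defines a $W(k)$-linear map of $\delta$-rings $\iota:\gS\to D$, which agrees modulo $\xi$ with $\gS\to A\to D$. It is therefore a morphism of prisms over $\cO_K$. If $c(g)=a\in\N$, then $\mathrm{ev}_a\circ\iota$ is the composite of $\gS\to A$ with $g$.

Let $\cV$ be as in Theorem \ref{thm:BS}. The image of $x$ under $\iota$ lies in $\cV(D)=\gM(L)_A\otimes_AD$, so it can be written as $\sum x_m\otimes w^mb_m$. By functoriality, $\mathrm{ev}_a$ takes this element to $g(x)$. The case $g=1$ gives $x_0=x$.
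\end{proof}

Modulo $p$ we may use the ordinary difference operator $\Delta=S-1$.

\begin{cor}\label{cor:differences}
Let $T$ be torsion crystalline with weights in $[0,r]$ and killed by $p$. Then $T$ has a model $\gM$ of type $[0,r]$ with the following property. For $x\in\gM$, define $F_x:\N\to T\otimes C^\flat$ by $F_x(c(g))=g(x)$. Then $\Delta^mF_x$ takes values in $w^m\gM_A$ for all $m$. In particular, for each $s\ge0$,
\begin{equation}\label{eq:level}
g(x)-x\in w^{p^s}\gM_A\qquad\text{whenever $x\in\gM$ and $c(g)\in p^s\N$.}
\end{equation}
\end{cor}

\begin{proof}
Write $T$ as a quotient of a crystalline lattice $L$ with weights in $[0,r]$, and let $\gM$ be the image of $\gM(L)/p$ in $M(T)$. The function $F_x$ is well defined because $G_\infty$ fixes $x$. By Theorem \ref{thm:expansion} it belongs to the $R$-module $H$ of functions $\sum_mw^mb_mx_m$ with $x_m\in\gM_A$. Now
\[
\Delta(w^mb_m)=(q^m-1)\,w^mb_m+w\cdot w^{m-1}b_{m-1},
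\]
and $q^m-1\in wR$ by \eqref{eq:vals}. So $\Delta H\subset wH$, and hence $\Delta^mH\subset w^mH$. Finally $S^{p^s}-1=\Delta^{p^s}$ in characteristic $p$, which gives \eqref{eq:level}.
\end{proof}

\section{Restriction to the Kummer tower}\label{sec:kummer}

\subsection{Representations killed by $p$}
Call a representation $U$ of $G_\infty$ over $\Fp$ \emph{tame} if $P_K\cap G_\infty$ acts trivially on it. Irreducible representations are tame, since this subgroup is normal and pro-$p$. If $U$ is tame, the coordinates of elements of $M(U)$ lie in the maximal tame extension $k((u))^{\mathrm t}$ of $k((u))$.

\begin{lem}\label{lem:tame}
If $g\in P_K\cap G_s$ and $y\in k((u))^{\mathrm t}$, then $v(gy-y)\ge v(y)+p^sv(\mu)$.
\end{lem}

\begin{proof}
The element $y$ is a Laurent series over $\overline k$ in $u^{1/n}$, for some $n$ prime to $p$. The group $P_K$ fixes $\overline k$, and $g(u^{1/n})=\zeta_gq^{c(g)/n}u^{1/n}$ with $\zeta_g^n=1$. The character $g\mapsto\zeta_g$ of the pro-$p$ group $P_K$ is trivial. It remains to note that $v(q^t-1)\ge p^sv(\mu)$ for $t\in p^s\Zp$.
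\end{proof}

Let $n_0=\#k-1$, and let $\chi_0:G_K\to k^\times$ be the character such that $\chi_0(g)^{-1}$ is the residue class of $g(u^{1/n_0})/u^{1/n_0}$.

\begin{prop}\label{prop:lower}
Let $\chi$ be a character of $G_K$ with values in a finite field of characteristic $p$. If $J_m\otimes\chi$ is torsion crystalline with weights in $[0,r]$, then $er\ge m(e+p-1)$. If moreover $\chi=\chi_0$, then $er\ge m(e+p-1)+p-1-\eta$.
\end{prop}

\begin{proof}
Let $V$ be the $\Fp$-representation underlying $\chi$, and let $\gM$ be the model of $T=J_m\otimes V$ given by Corollary \ref{cor:differences}. The subspace $1\otimes V$ is $G_\infty$-stable, so
\[
\gU=\{y\in M(V):1\otimes y\in\gM\}
\]
is a model of $V$ of type $[0,r]$.

Let $y\in\gU$ be non-zero, and put $x=1\otimes y$. We may compute $F_x(a)$ using an element of $P_K$, which acts trivially on $V$. By Lemma \ref{lem:tame},
\[
v\bigl(F_x(a)-(1+X)^a\otimes y\bigr)>v(y)\qquad(a\in\N).
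\]
Applying $\Delta^m$ gives $v\bigl((\Delta^mF_x)(0)-X^m\otimes y\bigr)>v(y)$. As $X^m\ne0$ in $J_m$, the element $(\Delta^mF_x)(0)$ has valuation exactly $v(y)$. It lies in $w^m\nu^{-r}(T\otimes R)$, by Corollary \ref{cor:differences} and Lemma \ref{lem:sandwich}. Therefore
\begin{equation}\label{eq:key}
er\ge m(e+p-1)-(p-1)v(y).
\end{equation}
Lemma \ref{lem:sandwich} also gives $V\subset\gU_A$. So some $y\in\gU$ has $v(y)\le0$, and the first claim follows.

Now let $\chi=\chi_0$, so that $V=k$. Let $\lambda:V\otimes C^\flat\to C^\flat$ be the multiplication map. For $y\in M(V)$ and $g\in G_\infty$ we have $g(\lambda y)=\chi_0(g)^{-1}\lambda y$, and so $\lambda y\in u^{1/n_0}k((u))$. Since $1\in\lambda(\gU_A)$, there is $y\in\gU$ with $v(\lambda y)\le0$. This valuation lies in $1/n_0+\Z$, so
\[
v(y)\le v(\lambda y)\le 1/n_0-1 .
\]
By \eqref{eq:key}, the integer $er-m(e+p-1)$ is at least $(p-1)-(p-1)/n_0$. This number equals $p-2$ if $k=\Fp$, and exceeds $p-2$ otherwise.
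\end{proof}

\begin{prop}\label{prop:stable}
Suppose that $er<p^s(e+p-1)$. Let $T$ be a finite-dimensional $\Fp$-representation of $G_s$ with a model $\gM$ of type $[0,r]$ satisfying \eqref{eq:level}. Then every $G_\infty$-stable subspace $U\subset T$ is $G_s$-stable.
\end{prop}

\begin{proof}
The hypothesis passes to the quotient of $T$ by a $G_s$-stable subspace. By induction on $\dim U$ we may thus assume that $U$ is irreducible, and so tame. As $G_s=(P_K\cap G_s)G_\infty$, it suffices to show that $P_K\cap G_s$ fixes $U$ pointwise. By density, we need only consider $g\in P_K$ with $c(g)\in p^s\N$.

Define a $g$-semilinear map
\[
\theta:U\otimes C^\flat\to T\otimes C^\flat,\qquad t\otimes y\mapsto(gt-t)\otimes g(y).
\]
Let $\gU=\gM\cap M(U)$. Write $x\in\gU$ as $\sum t_i\otimes y_i$, where $(t_i)$ is a basis of $U$. Then
\[
\theta(x)=(g(x)-x)-\sum_it_i\otimes(gy_i-y_i).
\]
By Lemma \ref{lem:sandwich}, all elements of $\gM_A$ have valuation at least $-er/(p-1)$. Apply \eqref{eq:level} to the first term, and Lemma \ref{lem:tame} and \eqref{eq:vals} to the second. We obtain
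\[
v(\theta(x))\ge\frac{p^s(e+p-1)-er}{p-1}>0 .
\]
By semilinearity, $v(\theta(x))>0$ for all $x\in\gU_A$. But $U\subset\gU_A$ by Lemma \ref{lem:sandwich}, while $\theta(U)\subset T$ and non-zero elements of $T$ have valuation $0$. Hence $\theta(U)=0$.
\end{proof}

\begin{cor}\label{cor:modp}
Let $T,T'$ be torsion crystalline with weights in $[0,r]$ and killed by $p$. If $er<p^s(e+p-1)$, then $\Hom_{G_\infty}(T,T')=\Hom_{G_s}(T,T')$.
\end{cor}

\begin{proof}
Apply Corollary \ref{cor:differences} and Proposition \ref{prop:stable} to the graph of a homomorphism inside $T\oplus T'$.
\end{proof}

\subsection{Arbitrary torsion}
Fix $r\ge1$ and put $\ell=\lceil\log_p(4er)\rceil$. Let $N$ be torsion crystalline with weights in $[-r,r]$, and let $y\in N^{G_\infty}$. We first show that $y$ is fixed by $G_K$ up to a bounded power of $p$. Liu \cite{Liu} proved a comparable statement for morphisms of torsion Breuil--Kisin modules.

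\begin{lem}\label{lem:exponent}
For all $g\in G_K$ we have $p^{4r\ell}(gy-y)=0$.
\end{lem}

\begin{proof}
By density we may assume $c(g)\in\N$. Write $N$ as a quotient of a crystalline lattice $L$ with weights in $[-r,r]$, and let $\gM$ be the image of $\gM(L)$ in $M(N)$. Lemma \ref{lem:sandwich} for $L$ gives
\[
\nu^r(N\otimes A)\subset\gM_A\subset\nu^{-r}(N\otimes A).
\]
Note that $y\in M(N)$. Let $\mathfrak b$ be the kernel of $\gS\to M(N)/\gM$, $b\mapsto by$. The map $\gS\to A$ is flat \cite[Lemma 4.30]{BMS}, and $M(N)\otimes_\gS A=N\otimes W(C^\flat)$. Hence $\mathfrak bA=\{b\in A:by\in\gM_A\}$, and this ideal contains $\nu^r$.

Let $b\in\mathfrak b$. By Theorem \ref{thm:expansion}, $g(by)-by\in w\gM_A$. Also $g(b)-b\in wA$, so
\[
b(gy-y)=\bigl(g(by)-by\bigr)-(g(b)-b)\,gy\ \in\ w\nu^{-r}(N\otimes A).
\]
By linearity the same holds for $b=\nu^r$, whence $\nu^{2r}(gy-y)\in u(N\otimes A)$. Suppose that $gy-y$ has order $p^n$ with $n\ge1$. As $A/u$ is flat over $\Zp$, we deduce that $\nu^{2r}\in(u,p^n)A$.

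Consider the Gauss valuation $v_n(\sum p^i[x_i])=\min_i(i+n\,v(x_i))$ on $A$, which is additive on products \cite[\S1.4]{FF}. It is at least $n$ on $(u,p^n)A$. On the other hand
\[
\nu=\varphi^{-\ell}(\nu)\prod_{i=1}^{\ell}\varphi^{-i}(\xi).
\]
The coefficient of $p$ in the Teichm\"uller expansion of $\varphi^{-i}(\xi)$ is a unit, so $v_n(\varphi^{-i}\xi)\le1$. Also $v_n(\varphi^{-\ell}\nu)\le ne/p^\ell$ by \eqref{eq:vals}. Since $p^\ell\ge4er$, we obtain
\[
n\le2r\bigl(\ell+ne/p^\ell\bigr)\le2r\ell+n/2 ,
\]
that is, $n\le4r\ell$.
\end{proof}

\begin{prop}\label{prop:uniform}
The vector $y$ is fixed by $G_s$ for $s=(4r+1)\ell+1$.
\end{prop}

\begin{proof}
We may assume that $y$ generates $N$ as a $G_K$-module. Let $N_0$ be the span of the elements $gy-y$, and put $n=4r\ell$. Then $G_K$ acts trivially on $N/N_0$, and $p^nN_0=0$ by Lemma \ref{lem:exponent}. The image of $y$ defines a $G_\infty$-equivariant map $\Fp(r)\to(N/p)(r)$ between representations with weights in $[0,2r]$. By Corollary \ref{cor:modp} it is $G_\ell$-equivariant. So $N/p$ is a quotient of $\Fp[G_K/G_\ell]$.

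Let $K'$ be $K(\zeta_p)$ if $p$ is odd, and $K(\zeta_4)$ if $p=2$. As $[K':K]<p^2$, we have $\pi_2\notin K'$, so there is $\gamma\in G_{K'}$ with $c(\gamma)\notin p^2\Zp$. For $j\in\N$ we have
\[
c(\gamma^j)=c(\gamma)\bigl(1+\epsilon(\gamma)+\dots+\epsilon(\gamma)^{j-1}\bigr).
\]
By the choice of $K'$, the second factor, as a function of $j$, extends to an isometry of $\Zp$ fixing $0$.

It follows that $\sigma=\gamma^{p^\ell}$ has $c(\sigma)\equiv0$ and $\epsilon(\sigma)\equiv1$ modulo $p^\ell$. So $\sigma$ acts trivially on $G_K/G_\ell$, and $(\sigma-1)N\subset pN$. As also $(\sigma-1)N\subset N_0$, we get $(\sigma-1)^iy\in p^{i-1}N_0$ for $i\ge1$. Since $p^n$ divides $p^{i-1}\binom{p^n}{i}$, we conclude that
\[
\sigma^{p^n}y-y=\sum_{i\ge1}\binom{p^n}{i}(\sigma-1)^iy=0 .
\]
The values of $c$ on the powers of $\sigma^{p^n}$ are dense in $c(\gamma)p^{n+\ell}\Zp$, which contains $p^{n+\ell+1}\Zp$. As $gy$ is a continuous function of $c(g)$, the group $G_{n+\ell+1}$ fixes $y$.
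\end{proof}

\section{The main theorems}\label{sec:main}

\subsection{}
It remains to compare the lifts of Section \ref{sec:lifts} with the bounds of Section \ref{sec:kummer}.

\begin{thm}\label{thm:A}
For integers $d\ge1$ and $r\ge0$, the following are equivalent.
\begin{enumerate}
\item Every $\rhobar:G_K\to\GL_d(\Fpbar)$ has a crystalline lift with regular weights in $[0,r]$.
\item Every $\rhobar:G_K\to\GL_d(\Fpbar)$ is torsion crystalline with weights in $[0,r]$.
\item $r\ge d-1+(d(p-1)-\eta)/e$.
\end{enumerate}
If in \textup{(1)} and \textup{(2)} one may first twist $\rhobar$ by a character, then both become equivalent to $er\ge(d-1)(e+p-1)$.
\end{thm}

\begin{proof}
Clearly (1) implies (2). Proposition \ref{prop:lower}, applied to $J_{d-1}\otimes\chi_0$, shows that (2) implies (3). If (3) holds, then (1) follows from Proposition \ref{prop:lift} and Corollary \ref{cor:dense}, with $\Sigma$ the set of regular Hodge types with weights in $[0,r]$.

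In the version with twists, necessity follows from the first part of Proposition \ref{prop:lower}. For sufficiency, choose finitely many crystalline characters $\psi_j$ such that every character $G_K\to\Fpbar^\times$ is the reduction of an unramified twist of one of them. Let $\Sigma$ be the set of Hodge types obtained by twisting a regular Hodge type with weights in $[0,r]$ by some $\psi_j$. If $\rhobar$ is maximally non-split, Proposition \ref{prop:lift} for $\rhobar\otimes\chibar_d^{-1}$ shows that $\rhobar$ has a crystalline lift with Hodge type in $\Sigma$. By Corollary \ref{cor:dense} so does every $\rhobar$, and we twist this lift by the appropriate $\psi_j^{-1}$.
\end{proof}

For $K=\Qp$ and $d=2$, the version with twists gives $r=p$, corresponding to the classical bound $p+1$ on the weight up to twist in Serre's conjecture.

\begin{thm}\label{thm:B}
Let $r,s\ge0$. We have $\Hom_{G_\infty}(T,T')=\Hom_{G_s}(T,T')$ for all torsion crystalline $T,T'$ with weights in $[0,r]$ and killed by $p$ if and only if $er<p^s(e+p-1)$. Restriction to $G_\infty$ is fully faithful on all torsion crystalline representations with weights in $[0,r]$ if and only if $e(r-1)<p-1$.
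\end{thm}

\begin{proof}
One direction of the first claim is Corollary \ref{cor:modp}. Suppose that $er\ge p^s(e+p-1)$. By Lemma \ref{lem:J} and Proposition \ref{prop:lift}, $J_{p^s}$ is torsion crystalline with weights in $[0,r]$. The map $\Fp\to J_{p^s}$ sending $1$ to $1$ is $G_\infty$-equivariant but not $G_s$-equivariant, again by Lemma \ref{lem:J}.

Taking $s=0$ gives necessity in the second claim. Sufficiency is \cite[Corollary 1.3]{Oz2}.
\end{proof}

\begin{thm}\label{thm:C}
Let $r\ge1$. The equality $\Hom_{G_\infty}(T,T')=\Hom_{G_s}(T,T')$ holds for all torsion crystalline $T,T'$ with weights in $[0,r]$ if $s\ge(4r+1)\lceil\log_p(4er)\rceil+1$. It fails for some such $T,T'$ if $s<\lfloor(r-1)/(p-1)\rfloor$. In particular it fails for $r=3p-2$ and $s=2$, although then $s>\log_p(r-(p-1)/e)$.
\end{thm}

\begin{proof}
Write $T$ and $T'$ as quotients of crystalline lattices $L$ and $L'$ with weights in $[0,r]$. Then $\Hom(T,T')$ is a submodule of $\Hom(L,T')$, which is a quotient of $\Hom(L,L')$. So it is torsion crystalline with weights in $[-r,r]$, and the first claim follows from Proposition \ref{prop:uniform}.

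For the second, put $n=\lfloor(r-1)/(p-1)\rfloor$. By Proposition \ref{prop:tate}, $T_n$ is torsion crystalline with weights in $[0,r]$. A vector of $T_n$ with stabiliser $G_n$ gives a $G_\infty$-equivariant map $\Z/p^n\to T_n$ that is not $G_s$-equivariant for any $s<n$. If $r=3p-2$, then $n=3$ and $r-(p-1)/e<3p-2\le p^2$.
\end{proof}

\end{document}
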